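\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\kap}{\kappa}
\newcommand{\del}{\delta}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\oo}{\overline}
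\newcommand{\w}{\wedge}
\newcommand{\iy}{\infty}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noindent{\bf Proof.\ }}

\begin{document}

\title[Generalized Jackson networks of arbitrary size]{The steady state of generalized Jackson networks\\ of arbitrary size in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider open generalized Jackson networks with any number of single-server stations, all of them in heavy traffic. We prove that the stationary queue lengths are approximated by the stationary law of the associated reflected Brownian motion, with an error that vanishes uniformly in the number of stations and in the length of the routes. The error is measured in Wasserstein distance and averaged along routes. The routing may be sparse or dense, provided that the expected number of visits of a job to any one station is bounded. In particular, Jackson's product form is asymptotically exact for these networks, whatever their size, when the coefficients of variation equal one. Neither the Lipschitz constant of the Skorohod map nor the relaxation time is bounded over this class. The proof uses instead a minimality property of the mean stationary queue lengths, which, together with convexity and Brownian scaling, forces two coupled copies of the Brownian model to merge locally.
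\end{abstract}

\subjclass[2020]{60K25, 60K35, 60J60, 60F17}
\keywords{Generalized Jackson networks; heavy traffic; interchange of limits; reflected Brownian motion; many-station limits; product form}

\maketitle

\section{Introduction}

The subject of this paper is the steady state of queueing networks that are both large and heavily loaded. For a fixed generalized Jackson network, Reiman \cite{rei} proved that the queue lengths converge in heavy traffic to a reflected Brownian motion (RBM), and Gamarnik and Zeevi \cite{gz} proved that the stationary laws converge as well. Atar \cite{atar-j} recently let the number of stations grow with the load, and obtained the finite-horizon limit for a Markovian network with uniform all-to-all routing. We show that the steady-state Brownian approximation holds with no relation at all between size and load, for non-exponential service times and for general routing, including routes of unbounded length.

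\subsection{Network structure and scaling}

There are $n$ stations, indexed by $[n]=\{1,\ldots,n\}$. Each has one work-conserving server, which serves jobs in order of arrival. Exogenous arrivals to station $i$ form a renewal process of rate $\al_i\ge0$, and its service times are i.i.d.\ with mean $1/\mu_i$. The squared coefficients of variation of the interarrival and service times are $c_{a,i}^2$ and $c_{s,i}^2$. A job that completes service at $i$ joins queue $j$ with probability $P_{ij}$, and exits with the remaining probability. Interarrival times, service times and routing decisions are mutually independent.

The spectral radius of $P$ is less than $1$. Thus $G=(I-P)^{-1}$ exists, and $G_{ij}$ is the expected number of visits to $j$ of a job that starts at $i$. The total arrival rates are $\la=G^\top\al$, and the loads are $\rho_i=\la_i/\mu_i$. Let $X_i(t)$ be the number of jobs at station $i$, and $B_i(t)$ its cumulative busy time. The {\it state} of the network consists of the queue lengths and the elapsed interarrival and service times.

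Say that the law of a positive random variable $S$ is {\it $K$-regular} if it has a density, its hazard rate is at most $K$, and $\E[S-a\,|\,S>a]\le K$ for all $a\ge0$. Every phase-type law is $K$-regular for some $K$. We fix $K\ge2$ and consider all networks that satisfy the following for some $\eps\in(0,1/K]$.

\begin{assumption}\label{assn}
\begin{enumerate}[(i)]
\item The service time laws are $K$-regular. Each arrival stream either is Poisson, of any rate including $0$, or has a $K$-regular interarrival law.
\item For every $i$, $\theta_i:=(\mu_i-\la_i)/(\eps\la_i)$ lies in $[1/K,K]$.
\item For every $i$, $G_{ii}\le K$.
\end{enumerate}
\end{assumption}

Condition (ii) says that every $1-\rho_i$ is of order $\eps$. Condition (iii) bounds the number of visits to a single station, but not the length of a route. It holds for every feedforward network, and for routing by a transient random walk on $\mathbb Z^d$ killed outside an arbitrary finite set. It also holds for the routing $P_{ij}=p/n$ of \cite{atar-j}, even with an exit probability $q=1-p$ as small as $1/n$. Note that (i) and (ii) give $\la_i\in[1/(2K),K]$, and bound $c_{s,i}^2$ away from $0$ and $\iy$.

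Under Assumption \ref{assn} the state is a Markov process with a unique stationary law \cite{dai}, \cite[Theorem 2]{gz}. The scaled queue lengths and idleness processes are
\[
\hat X_i(t)=\frac{\eps}{\la_i}X_i(\eps^{-2}t),
\qquad
\hat L_i(t)=\frac{\eps\mu_i}{\la_i}\big(\eps^{-2}t-B_i(\eps^{-2}t)\big).
\]

\subsection{The approximating Brownian model}

Let $\La={\rm diag}(\la)$, and define
\[
A=\La^{-1}P^\top\La,\qquad R=I-A.
\]
The matrix $A$ is substochastic, and describes the routes traced backward in time. Reiman's covariance matrix is
\[
\Xi_{il}=\al_ic_{a,i}^2\del_{il}+\sum_j\la_j\big[P_{ji}(\del_{il}-P_{jl})+c_{s,j}^2(P_{ji}-\del_{ji})(P_{jl}-\del_{jl})\big].
\]
Let $W$ be a driftless Brownian motion (BM) with covariance $\Sigma=\La^{-1}G^\top\Xi\, G\La^{-1}$. The Brownian model is the process in $\R_+^n$ given by
\begin{equation}\label{rbm}
\tilde X(t)=\tilde X(0)+R\big(W(t)-\theta t+\tilde L(t)\big),
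\end{equation}
where $\tilde L_i$ is continuous and nondecreasing, starts at $0$, and increases only when $\tilde X_i=0$. This is the usual two-moment approximation of the network, with coordinate $i$ divided by $\la_i$. Since $\theta>0$, it has a unique stationary law \cite{hw}.

\subsection{Main result}

Write $\calW_1(U,V)$ for the Wasserstein distance, in the $\ell^1$ norm, between the laws of two random vectors. For $\calI\subset[n]$, write $x_\calI=(x_i)_{i\in\calI}$.

\begin{theorem}\label{th1}
Given $K\ge2$, $k\in\N$ and $\del>0$, there exists $\eps_0=\eps_0(K,k,\del)>0$ with the following property. Consider any network, with any number of stations, that satisfies Assumption \ref{assn} with $\eps\le\eps_0$. Let the network and the Brownian model be stationary. Then there is a vector $\Delta\in\R_+^n$ such that
\begin{equation}\label{main1}
\calW_1\big(\hat X_\calI(0),\tilde X_\calI(0)\big)\le\sum_{i\in\calI}\Delta_i
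\qquad\text{for all $\calI\subset[n]$ with $|\calI|\le k$,}
\end{equation}
and
\begin{equation}\label{main2}
\sum_j(R^{-1})_{ij}\Delta_j\le\del\sum_j(R^{-1})_{ij}\qquad\text{for all $i\in[n]$.}
\end{equation}
In particular, $n^{-1}\sum_i\Delta_i\le2K^2\del$. The same holds if $\Sigma$ is replaced by any positive definite matrix whose entries differ from those of $\Sigma$ by at most $\eps_0$.
\end{theorem}

The entry $(R^{-1})_{ij}=\la_jG_{ji}/\la_i$ is the mean number of visits to $j$ made so far by a job observed at $i$, the current visit included. Hence \eqref{main2} says that the average error along the routes leading to any given station is at most $\del$. If these routes have mean length $\ell_i$, then $\Delta_i\le\del\ell_i$. The approximation therefore holds at every station when the route lengths are bounded, and at all but a vanishing fraction of the stations in general. It covers the mean queue lengths, and hence the mean population and the mean sojourn time.

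In several cases the approximation is explicit.

\begin{corollary}\label{cor}
In each case below, Theorem \ref{th1} holds with $\hat X(0)$ replaced by $((1-\rho_i)X_i(0))_{i\in[n]}$, and $\tilde X(0)$ by a vector of independent exponential variables of mean $m$.
\begin{enumerate}[(a)]
\item The routing is arbitrary, all coefficients of variation equal $1$, and $m=1$.
\item The stations are in series, the single arrival stream and all the service times have the same squared coefficient of variation, and $m$ is its value.
\item The stations are identical, arrivals are Poisson, $P_{ij}=p/n$, $n(1-p)$ is sufficiently large, and $m=(1+c_s^2)/2$.
\end{enumerate}
\end{corollary}

For a fixed network, the interchange of limits follows from tightness and the uniqueness of the stationary law of the RBM. This argument is unavailable here, because infinite systems, such as a series of Brownian queues, have a continuum of stationary laws. Nor can we wait for the network to forget its initial state, which takes a time that grows with the length of the routes.

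Our proof rests on a variational property. We show that the vector of mean stationary queue lengths, of the network and of the RBM alike, is nearly minimal among the deterministic initial conditions from which the RBM idles at rate at most $\theta$. We then drive two copies of the RBM by the same BM, starting from the two stationary laws. If they failed to merge, their maximum and minimum would idle at rates $\theta-v$ and $\theta+v$, with $v\ne0$. Running the maximum for a slightly longer time and the minimum for a slightly shorter time, and using convexity and Brownian scaling, we would obtain a smaller initial condition with the same idling property. This contradicts minimality.

\begin{remark}
The theorem gives no rate of convergence. When routes are long, we do not show that the exceptional stations are absent. Condition (iii) excludes large networks with recurrent routing, such as a symmetric walk on a long interval with exits only at its ends. The bound on the mean residual life in (i) is equivalent to the moment condition of \cite{gz}, whereas the bound on the hazard rate is an additional restriction.
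\end{remark}

\subsection{Related work}

The interchange of limits for a fixed network was proved in \cite{gz}, and under weaker moment conditions in \cite{bl,bdm}. Dimension-dependent and dimension-free convergence rates for the RBM itself appear in \cite{bc,bbu,bbr}. To our knowledge, no earlier steady-state diffusion approximation for generalized Jackson networks is uniform in their size.

Mean field limits of RBM were obtained in \cite{bhj,atar-r}. The question of a joint heavy-traffic and many-station limit, and its difficulty for non-Markovian networks, is raised in \cite{atar-r}, and the Markovian all-to-all case is treated on finite horizons in \cite{atar-j}. Corollary \ref{cor}(c) describes the steady state of that network with general service times. Large networks without heavy-traffic scaling are studied in \cite{rs,cpw}.

For identical stations in series there is a separate literature, connected with last passage percolation. It includes limit theorems for departure times \cite{gw}, the universality of the limit shape near the axes \cite{mar}, fixed points at a given load \cite{map}, the attractiveness of Brownian input \cite{clp}, and the differentiability of the shape function \cite{jrs}. These works use the linear order of the stations.

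Several ideas in the proof have antecedents. The cancellation of discrepancies between coupled copies goes back to Liggett \cite{lig}, and was applied to queues in \cite{mop}. Convexity of the mean delay is used in \cite{map} to obtain ergodic fixed points. Our dilation of time is related to the shear argument of Bakhtin and Dow \cite{bd}. Exponential Lyapunov functions over long time blocks are used in \cite{gz}, and martingale decompositions of renewal processes of the kind used below appear in \cite{dm}.

\subsection{Further notation}

Let $\iota(t)=t$, $x^+=x\vee0$ and $x^-=(-x)\vee0$. Inequalities, products and functions of vectors are taken componentwise, and a scalar is identified with the corresponding multiple of $\one=(1,\ldots,1)^\top$. For a path $f$, $\|f\|_t$ is the vector with entries $\sup_{s\le t}|f_i(s)|$. The unit vectors are $e_j$. Predictable quadratic variation and covariation are denoted by $[M]^p$ and $[M,M']^p$.

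The letter $c$ denotes positive constants that depend only on $K$. Constants $C$ may also depend on the parameters fixed in the statement at hand. From now on $\eps\le\eps_0$, and the covariance of $W$ is positive definite and entrywise within $\eps_0$ of $\Sigma$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eps_0$, uniformly over networks and stations, when the other parameters are held fixed.

\subsection{Organization of the paper}

Section \ref{sec2} collects the finite-horizon tools: an equation for the scaled network, size-free estimates for the Skorohod map, and a size-free invariance principle. Section \ref{sec3} states three lemmas about the steady state, proves them, and deduces Theorem \ref{th1} and Corollary \ref{cor}.

\section{Toolbox}\label{sec2}

\subsection{An equation for the rescaled system}\label{sec21}

Call each arrival stream and each server a {\it clock}. Consider a clock with interevent time $S$, rate $\nu=1/\E S$ and hazard rate $h$. Let $\Pi(t)$ be its number of events, $B(t)$ its running time (equal to $t$ for an arrival stream), and $a(t)$ its age. The function $\varphi(a)=\nu\E[S-a\,|\,S>a]$ is bounded by $c$, and satisfies $\varphi'=h\varphi-\nu$ and $\varphi(0)=1$. Hence
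\begin{equation}\label{clock}
\Pi(t)-\nu B(t)-\varphi(a(t))+\varphi(a(0))=\int_0^t\varphi(a(s-))\big(d\Pi(s)-h(a(s))dB(s)\big).
\end{equation}
This is a martingale with predictable quadratic variation $\int(h\varphi^2)(a)\,dB$. Its increment over a cycle is $1-\nu S$. The long-run averages of $h$ and $h\varphi^2$ over running time are therefore $\nu$ and $\nu\cdot{\rm Var}(\nu S)$.

Let $g$ be either of these two functions minus its average. For a Poisson clock, $g=0$. Otherwise $\psi(a)=\E[\int_a^Sg\,|\,S>a]$ is bounded by $c$, and $\int_0^tg(a)\,dB+\psi(a(t))$ is a martingale with bounded jumps that occur at a bounded rate. Thus, for every initial state,
\begin{equation}\label{avg}
\E\Big|\int_0^tg(a(s))\,dB(s)\Big|\le c(1+\sqrt t).
\end{equation}

Let $u_j=(G_{ji}/\la_i)_{i\in[n]}$ and $u_0=0$, so that $R^{-1}\La^{-1}X=\sum_jX_ju_j$. Since $G_{ji}\le G_{ii}$, $\al^\top G=\la^\top$ and $PG=G-I$,
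\begin{equation}\label{uj}
0\le u_j\le c,\qquad \sum_j\al_ju_j=\one,\qquad \bar u_j:=\sum_lP_{jl}u_l=u_j-\la_j^{-1}e_j.
\end{equation}
Let $\Pi^a_j$ and $\Pi^s_j$ count the exogenous arrivals and the service completions at $j$. Let $J_{jl}$ be the destination after the $l$th completion, with $0$ standing for an exit. The vector $\sum_jX_ju_j$ changes by $u_j$ at an exogenous arrival to $j$, and by $(u_{J_{jl}}-\bar u_j)-\la_j^{-1}e_j$ at a completion. Using \eqref{uj}, we obtain
\begin{equation}\label{net}
\hat X=\hat X(0)+R(\hat W-\theta\iota+\hat L),\qquad\int\hat X_i\,d\hat L_i=0,
\end{equation}
where
\[
\hat W(t)=\eps\sum_j\Big[u_j(\Pi^a_j-\al_j\iota)-\la_j^{-1}e_j(\Pi^s_j-\mu_jB_j)+\sum_{l\le\Pi^s_j}(u_{J_{jl}}-\bar u_j)\Big](\eps^{-2}t).
\]
Let $\hat M$ be the martingale obtained from $\hat W$ by replacing each $\Pi-\nu B$ with \eqref{clock}. Then $|\hat W-\hat M|\le c\eps$. Indeed, $\varphi\equiv1$ for a Poisson stream, and the other streams have $\al_j\ge1/K$, so that their $u_j$ sum to at most $K$.

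Let $\Upsilon^j$ be the covariance matrix of $u_{J_{j1}}$. The definition of $\Sigma$ can be rewritten as
\begin{equation}\label{sig}
\Sigma=\sum_j\al_jc_{a,j}^2u_ju_j^\top+\sum_j\Sigma^j,\qquad
\Sigma^j=\la_j\Upsilon^j+\la_j^{-1}c_{s,j}^2e_je_j^\top.
\end{equation}
By \eqref{uj}, $\sum_j\al_ju_j^2\le c$. Moreover,
\begin{equation}\label{green}
\la_i^2\sum_j\la_j\Upsilon^j_{ii}=\sum_l(\la_l-\al_l)G_{li}^2-\sum_j\la_j(G_{ji}-\del_{ji})^2\le2\la_iG_{ii}\le c.
\end{equation}
It follows that $\Sigma_{ii}\le c$ and $d[\hat M_i]^p\le c\,dt$.

A server generates no noise while it is idle. To fill in the missing noise, take independent BMs $W^j$ with covariances $\Sigma^j$, independent of the network, and set
\[
\oo W(t)=\hat M(t)+\sum_j\int_0^t1_{\{\hat X_j(s)=0\}}\,dW^j(s).
\]
Apply \eqref{avg} to each clock and sum, using \eqref{green}, the Cauchy--Schwarz inequality and $\mu_j/\la_j\le1+K\eps$. For every initial state this gives
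\begin{equation}\label{bracket}
\E\big|[\oo W_i,\oo W_l]^p(t)-\Sigma_{il}t\big|\le c\eps(1+t).
\end{equation}

Call a process $\xi$ with $\xi(0)=0$ {\it admissible} if there is a martingale $M$ with $M(0)=0$ such that, for all $i$,
\[
|\xi_i-M_i|\le c_0\eps,\qquad |M_i(t)-M_i(t-)|\le c_0\eps,\qquad d[M_i]^p\le c_0\,dt.
\]
Here $c_0=c_0(K)$ is fixed so that $W$ is admissible, and so are $\hat W$, $\hat M$ and $\oo W$ given any initial state.

\subsection{The Skorohod map}\label{sec22}

For a c\`adl\`ag path $x$ in $\R^n$ with $x(0)\ge0$, there is a unique nondecreasing $y=\Gamma(x)$ with $y(0)=0$, $x+Ry\ge0$ and $\int(x+Ry)_i\,dy_i=0$ for all $i$. It is the fixed point, and the increasing limit, of the recursion
\begin{equation}\label{rec}
\Gamma^0(x)=0,\qquad\Gamma^{N+1}(x)(t)=\|(A\Gamma^N(x)-x)^+\|_t;
\end{equation}
see \cite{hr} and \cite[Theorem 7.2]{cy}. The processes $\hat L$ and $\tilde L$ are both of this form. We record some standard properties.

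\begin{lemma}\label{lem-sk}
\begin{enumerate}[(i)]
\item If $y\ge0$ is nondecreasing and $x+Ry\ge0$, then $\Gamma(x)\le y$. Each $\Gamma_i(x)(t)$ is nonincreasing, convex and positively homogeneous in $x$.
\item $\Gamma^N(x)(t)\le\Gamma^N(x')(t)+\sum_{r<N}A^r\|(x'-x)^+\|_t$.
\item Let $f$ be a path in $\R^n$ and $F\ge0$ a scalar path, both starting at $0$. If $F-f$ is nondecreasing, then $\Gamma(x+Rf)\le\Gamma(x)+F-f$.
\item For a constant $\eta\ge0$, $x+\eta+R\Gamma(x+\eta)\ge x+R\Gamma(x)$.
\end{enumerate}
\end{lemma}

\pf Parts (i) and (ii) follow from \eqref{rec} by induction. Part (iii) follows from (i), because $R\one\ge0$. Part (iv) is the comparison theorem of \cite{kw}. \qed

\medskip

The Lipschitz constant of $\Gamma$ grows with the length of the routes. The next lemma shows that, for random inputs starting away from $0$, only a bounded number of iterations of \eqref{rec} matter.

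\begin{lemma}\label{lem-loc}
Fix $\eta,T,\beta>0$. For small $\eps_0$ the following holds. Let $\xi$ be admissible, $z\ge\eta$, $\vartheta\in[0,K]^n$ and $x=z+R(\xi-\vartheta\iota)$. Then, for all $i$ and $N\ge1$,
\[
\E e^{\beta|\xi_i(T)|}+\E e^{\beta\Gamma_i(x)(T)}\le C,\qquad
\E\|\Gamma_i(x)-\Gamma^N_i(x)\|_T\le CN^{-1/2}.
\]
\end{lemma}

\pf {\it Exponential moments.} The bound for $\xi_i$ is the usual one for a martingale with small jumps and bounded predictable variation. For $\Gamma_i(x)$, monotonicity allows us to assume, after halving $\eta$, that $\xi=M$ and $z=\eta$. We may also assume that $\sigma:=e^{-\beta\eta}\le1/4$.

Let $y=\Gamma(x)$ and $w=M-\vartheta\iota+y$, so that $x+Ry=\eta+Rw$. Fix $i$ and consider the row vector $\omega=\sum_{r\ge0}2^{-r}e_i^\top A^r$. It satisfies $\omega A\le2\omega$, $\omega\one\le2$ and $\omega_i\ge1$. Define a $C^2$ function of $w$ by
\[
\Phi(w)=\sum_j\omega_j(f_j^+)^3,\qquad f=s-\sigma As-\sigma,\qquad s=e^{\beta w}.
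\]
By Jensen's inequality, $A$ has norm at most $2^{1/3}$ on $L^3(\omega)$. As $s\le f^++\sigma As+\sigma$, it follows that
\begin{equation}\label{equiv}
\omega s^3\le c(1+\Phi).
\end{equation}

Reflection does not increase $\Phi$. Indeed, $y_j$ increases only when $w_j=(Aw)_j-\eta$, and then $f_j\le0$ by Jensen's inequality. At such a point $\partial_j\Phi\le0$, which deals with the continuous part of $y$. At a jump of $y$, the terms of $\Phi$ whose coordinate is pushed vanish after the jump, and the other terms can only decrease. Hence $\Phi(w(t))\le\Phi(w(t-)+M(t)-M(t-))$.

Next, $f^+\le s$. So for $|u|\le1/\beta$, the second derivative of $\Phi$ in the direction $u$, at any point between $w$ and $w+u$, is at most
\[
C\,\omega\big[s^3u^2+s\,A(s^2u^2)+s^2A(su^2)\big].
\]
This expression is linear in $u^2$, and $d[M_j]^p\le c_0\,dt$. By H\"older's inequality and $\omega A\le2\omega$, the second-order terms in It\^o's formula have compensator at most $C\omega s^3dt$. The drift $-\vartheta\,dt$ also contributes at most $C\omega s^3dt$. Now \eqref{equiv}, localization and Gronwall's lemma give $\E\Phi(w(T))\le C$. Thus $\E e^{3\beta w_i(T)}\le C$, and the bound on $y_i(T)\le w_i(T)+|M_i(T)|+KT$ follows.

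\smallskip
{\it Truncation.} Return to the general case. Let $y=\Gamma(x)$, $d^N=y-\Gamma^N(x)$, and
\[
g=2\eta^{-1}\big(\Gamma(x-\eta/2)-y\big)\ge0.
\]
We claim that, for $b>0$ and $t\le T$,
\begin{equation}\label{trunc}
d^N(t)\le b\,\big(1\w(g(t)/N)\big)+A^N(y(T)-b)^+.
\end{equation}
For $N=0$ this holds with the minimum read as $1$. Let $N\ge1$. If $y_j(t)=0$, there is nothing to prove for coordinate $j$. Otherwise $y_j(t)=(Ay-x)_j(u)$, where $u\le t$ or $u$ stands for a left limit at such a time. Evaluating at $u$ the suprema that define $\Gamma^N_j(x)(t)$ and $\Gamma_j(x-\eta/2)(t)$ gives
\[
d_j^N(t)\le(Ad^{N-1})_j(u),\qquad g_j(t)\ge1+(Ag)_j(u).
\]
The induction step follows from Jensen's inequality, since $1\w\frac{a-1}{N-1}\le1\w\frac aN$ for $a\ge1$ and $N\ge2$. When $N=1$, it suffices that $g_j(t)\ge1$.

By the first part, \eqref{trunc} yields $\E\|d_i^N\|_T\le Cb/N+C/b$. Take $b=N^{1/2}$. \qed

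\subsection{Passage to the Brownian system}\label{sec23}

Given $z$, $\vartheta$ and a path $\xi$, let $y=\Gamma(z+R(\xi-\vartheta\iota))$ and
\[
U_i[\xi]=\big(\xi_i,\,(R\xi)_i,\,y_i,\,(Ay)_i\big).
\]
The following is a size-free form of Reiman's theorem.

\begin{lemma}\label{lem-inv}
Fix $\eta,T>0$ and $k\in\N$. Then
\[
|\E f(U_\calI[\oo W])-\E f(U_\calI[W])|=o(1),
\]
uniformly over initial states, $z\ge\eta$, $\vartheta\in[0,K]^n$, $|\calI|\le k$, and measurable $f$ with $|f|\le1$ that are $1$-Lipschitz for the uniform norm on $[0,T]$.
\end{lemma}

\pf Let $\xi$ be $\oo W$ or $W$, $x=z+R(\xi-\vartheta\iota)$ and $y^r=\Gamma^r(x)$. By Lemma \ref{lem-loc}, we may replace $y$ with $y^N$ at a cost of $CN^{-1/2}$. We next replace each application of $A$ by an empirical average, so that only boundedly many coordinates remain.

Fix $m\in\N$ and define random paths $Y^r_j$ and $\bar Y^r_j$ recursively, with $Y^0_j=0$. Independently of $\xi$, draw labels $J_1,\ldots,J_m$ from row $j$ of $A$, giving the missing mass to a label $0$ whose paths vanish. Using fresh labels for each of the $m$ terms, put
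\[
\bar Y^r_j=\frac1m\sum_{l=1}^mY^r_{J_l},\qquad Y^{r+1}_j(t)=\|(\bar Y^r_j-x_j)^+\|_t.
\]
Given $\xi$, the paths $y^r_{J_l}$ are i.i.d., nonnegative and nondecreasing, with mean $F=(Ay^r)_j$. Compare their empirical mean with $F$ at $T$, and at and just before the times at which $F$ crosses a multiple of $m^{-1/4}F(T)$. There are $O(m^{1/4})$ such points, so by monotonicity
\[
\E\Big\|\frac1m\sum_ly^r_{J_l}-(Ay^r)_j\Big\|_T\le cm^{-1/4}\,\E\big[(Ay(T)^2)_j^{1/2}\big]\le Cm^{-1/4}.
\]
By induction, $Y^N_j$ and $\bar Y^N_j$ approximate $y^N_j$ and $(Ay^N)_j$ within $C(N+1)m^{-1/4}$, in the same norm.

Condition on the labels, taking them equal for the two noises. The approximation of $U_\calI[\xi]$ is then a Lipschitz function of a list of scalar martingales of the form $\xi_j$ or $(R\xi)_j$. The length of the list and the Lipschitz constant depend only on $k$, $m$ and $N$.

Take any sequence of networks, states and lists along which $\eps_0\to0$. Pass to a subsequence along which the covariance matrix of the Brownian list converges. For $\xi=\oo W$ the jumps are $O(\eps)$, and by \eqref{bracket} the predictable covariations converge to the same linear functions of time. By the martingale central limit theorem \cite[Theorem 7.1.4]{ek}, the two lists converge in law to the same BM. By Skorohod's representation, the convergence is uniform over uniformly bounded and uniformly Lipschitz test functions. To conclude, let $\eps_0\to0$, then $m\to\iy$, then $N\to\iy$. \qed

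\section{Proof of main result}\label{sec3}

In this section $X^\circ$ denotes either of the stationary vectors $\hat X(0)$ and $\tilde X(0)$. Let $\calP_A$ be the set of probability row vectors $\pi$ with $\pi A\le\pi$. Fix $\pi\in\calP_A$, and write
\[
\lan f\ran=\pi f,\qquad\pi_r=\pi A^r.
\]
None of the constants or vectors constructed below depends on $\pi$. The sequence $\pi_r$ decreases to $0$, so $\pi_rR=\pi_r-\pi_{r+1}\ge0$. The masses $\pi_r(\one-A\one)$ of these vectors are nonincreasing and sum to $1$. Thus
\begin{equation}\label{pir}
\pi_r\le\pi,\qquad\pi_rR\ge0,\qquad\pi_rR\one\le\frac1{r+1}.
\end{equation}

The mean idleness of the Brownian model started from a deterministic vector $z$ is
\[
\Psi(z,t)=\E\,\Gamma(z+R(W-\theta\iota))(t).
\]
It is convex and nonincreasing in $z$. The first of our three lemmas says that an initial condition from which there is little excess idleness bounds the steady state from above.

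\begin{lemma}\label{lem1}
For each $\eta\in(0,1)$ there are $H\ge1$, $\beta>0$ and $C_\eta$, depending only on $K$ and $\eta$, such that the following holds for small $\eps_0$. If
\begin{equation}\label{suff}
z\ge\eta,\qquad\Psi(z,H)\le\Big(\theta+\frac{\eta}{8K}\Big)H,
\end{equation}
then $w=R^{-1}(X^\circ-(1+\eta)z-2\eta)$ satisfies $\E e^{\beta w}\le C_\eta$.
\end{lemma}

We always take $H=H(\eta)$ from this lemma, and call $z$ {\it $\eta$-sufficient} if it satisfies \eqref{suff}. Enlarge $C_\eta$ so that also $\E w^+\le C_\eta$. Applying $\pi_rR$ to $\E w$ then gives the minimality property
\begin{equation}\label{min}
\pi_r\E X^\circ\le\pi_r\big((1+\eta)z+2\eta\big)+\frac{C_\eta}{r+1}
\qquad\text{for all $\eta$-sufficient $z$ and $r\ge0$.}
\end{equation}

The second lemma provides uniform integrability.

\begin{lemma}\label{lem2}
For small $\eps_0$, $\lan\E X^\circ\ran\le c$. For every $\del>0$ there is $b=b(K,\del)$ such that $\lan\E(X^\circ-b)^+\ran\le\del$ for small $\eps_0$.
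\end{lemma}

The third is the main step. Let $\hat X(0)$, $\tilde X(0)$ and $W$ be independent. Let $Z$ be the solution of \eqref{rbm} started from $\hat X(0)+\eta$, and $\tilde X$ the stationary solution, both driven by $W$.

\begin{lemma}\label{lem3}
For every $\del\in(0,1)$ there are $\eta\in(0,\del)$ and $T>0$, depending only on $K$ and $\del$, such that for small $\eps_0$,
\[
\frac1T\int_0^T\big\lan\E\big[|Z(t)-\tilde X(t)|\w1\big]\big\ran\,dt\le\del.
\]
\end{lemma}

The lemmas are proved in Sections \ref{sec31}--\ref{sec33} and combined in Section \ref{sec34}.

\subsection{Proof of Lemma \ref{lem1} (Bounding the steady state)}\label{sec31}

We treat $X^\circ=\hat X(0)$. The proof for $\tilde X(0)$ is the same, with $W$ in place of $\hat W$, $\hat M$ and $\oo W$. Let $H$ be large, to be chosen below, and put
\[
z'=(1+\eta)z,\quad\vartheta=\frac{\theta}{1+\eta},\quad\kap=\frac{\eta}{2K},\quad H'=(1+\eta)^2H,\quad\beta=(H')^{-1/2}.
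\]
Note that $\theta-\vartheta\ge\kap$. For a path $\xi$, let
\[
y[\xi]=\Gamma(z'+R(\xi-\vartheta\iota)),\qquad Y[\xi]=\xi(H')-\vartheta H'+y[\xi](H').
\]

\smallskip
{\it Step 1: one block of time.} By Brownian scaling and \eqref{suff},
\[
\E Y[W]=(1+\eta)(\Psi(z,H)-\theta H)\le\kap H'/4.
\]
The diagonal entries of the covariance of $W$ are at most $c$. So a Cameron--Martin shift $f$ of unit norm satisfies $\int_0^{H'}\max_j|f_j'|\le c\sqrt{H'}$. By Lemma \ref{lem-sk}(iii), it changes each $Y_i$ by at most $c\sqrt{H'}$. The Gaussian concentration inequality gives $\E e^{\beta Y[W]}\le ce^{\beta\kap H'/4}$.

Given the history of the network, $\oo W$ has mean $\hat M$, and each $Y_i$ is convex. Use Jensen's inequality, and then Lemma \ref{lem-inv} with the uniform integrability provided by Lemma \ref{lem-loc}. For every initial state and small $\eps_0$ we get
\begin{equation}\label{block}
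\E e^{\beta Y[\hat M]}\le\E e^{\beta Y[\oo W]}\le\E e^{\beta Y[W]}+1\le ce^{\beta\kap H'/4}.
\end{equation}

\smallskip
{\it Step 2: a comparison path.} Let $w(t)=R^{-1}(\hat X(t)-z'-2\eta)$. Define $w^*(t)$ by
\[
e^{\beta w^*(t)}=\sum_{r\ge0}e^{-\beta\eta r}A^r\big(e^{\beta(w(0)-\kap t)}+1\big).
\]
Then $w^*(t)+\kap t$ is nondecreasing and at least $w(0)$. Also,
\[
e^{\beta w^*}\ge e^{-\beta\eta}\big(Ae^{\beta w^*}+1\big)\ge e^{-\beta\eta}e^{\beta Aw^*}
\]
by Jensen's inequality, so that $Rw^*\ge-\eta$. The path
\[
y^*=y[\hat M]+(\theta-\vartheta)\iota+w^*-w(0)
\]
is therefore nonnegative and nondecreasing. It satisfies
\[
\hat X(0)+R(\hat W-\theta\iota+y^*)=\big[z'+R(\hat M-\vartheta\iota+y[\hat M])\big]+2\eta+Rw^*+R(\hat W-\hat M),
\]
which is nonnegative once $2c_0\eps\le\eta$. By Lemma \ref{lem-sk}(i), $\hat L\le y^*$. Since $w=w(0)+\hat W-\theta\iota+\hat L$, we conclude that
\begin{equation}\label{cmp}
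w(H')\le Y[\hat M]+w^*(H')+c_0\eps.
\end{equation}

\smallskip
{\it Step 3: iteration.} We have $\sum_re^{-\beta\eta r}A^r=(1+\sqrt{H'}/\eta)\,\mathsf S$ for a substochastic matrix $\mathsf S$. Let $\calF_0$ be generated by the initial state. As $w^*$ is $\calF_0$-measurable, \eqref{block} and \eqref{cmp} give
\[
\E[e^{\beta w(H')}\,|\,\calF_0]\le c\,(1+\sqrt{H'}/\eta)\,e^{\kap\sqrt{H'}/4}\big(e^{-\kap\sqrt{H'}}\,\mathsf Se^{\beta w(0)}+1\big).
\]
Choose $H$ so large that the coefficient of $\mathsf Se^{\beta w(0)}$ is at most $1/2$. By the Markov property, for every $l\in\N$,
\[
\E[e^{\beta w(lH')}\,|\,\calF_0]\le2^{-l}\max_je^{\beta w_j(0)}+C_\eta.
\]
By stationarity, $\E[e^{\beta w(0)}\w b]\le\E[(2^{-l}\max_je^{\beta w_j(0)}+C_\eta)\w b]$ for all $b>0$. Let $l\to\iy$ and then $b\to\iy$. \qed

\subsection{Proof of Lemma \ref{lem2} (Moment estimates)}\label{sec32}

{\it Step 1: the mean.} Fix $\eta$ and $H=H(\eta)$. Let $x=R(W-\theta\iota)$ and $F=\|x\|_H+A\Gamma(\eta+x)(H)$. By Lemma \ref{lem-loc} and Doob's inequality, $\E F^2\le C$. By \eqref{rec}, for $z\ge\eta$ and $b>0$,
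\begin{equation}\label{big}
\Gamma(z+x)(H)\le(F-z)^+,\qquad\E(F-b)^+\le C/b.
\end{equation}
Hence a large constant vector is $\eta$-sufficient. Taking $\eta=1/2$ and $r=0$ in \eqref{min} gives $\lan\E X^\circ\ran\le c$. Since $\calP_A$ contains the strictly positive vector $\la^\top/\sum_i\la_i$, every $\E X_i^\circ$ is finite.

\smallskip
{\it Step 2: idleness in steady state.} In steady state $\E\hat W(t)=0$. Taking expectations in \eqref{net} and \eqref{rbm} yields
\[
\E\hat L(t)=\E\tilde L(t)=\theta t.
\]
In particular $\PP(\hat X_j(0)=0)\le K\eps$, so that $\E\|\oo W-\hat W\|_T=o(1)$ for each $T$ by \eqref{sig} and \eqref{green}. Take $z=\hat X(0)+\eta$ and $\vartheta=\theta$ in the definition of $U$. Lemmas \ref{lem-sk}(ii) and \ref{lem-loc} show that
\begin{equation}\label{fill}
\E\|U_i[\hat W]-U_i[\oo W]\|_T\le CN^{-1/2}+N\,o(1)\quad\text{for every $N$.}
\end{equation}
The left side is therefore $o(1)$. By monotonicity, the component $y$ of $U[\hat W]$ is at most $\hat L$. Apply Lemma \ref{lem-inv} conditionally on the initial state, again with uniform integrability. Uniformly in $t\le T$,
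\begin{equation}\label{idle}
\E\Psi(X^\circ+\eta,t)\le\theta t+o(1).
\end{equation}
For $X^\circ=\tilde X(0)$, this is immediate from monotonicity.

\smallskip
{\it Step 3: a bounded sufficient vector.} Let $z=\E[X^\circ\w b]+\eta$, and take $X^\circ$ independent of $W$. In the recursion \eqref{rec} for the input $X^\circ\w b+\eta+x$, use \eqref{big} at the coordinates where $X^\circ_j>b$. By induction,
\[
\Gamma^N(X^\circ\w b+\eta+x)(H)\le\Gamma^N(X^\circ+\eta+x)(H)+\sum_{r<N}A^r(F-b)^+.
\]
Convexity, Lemma \ref{lem-loc} and \eqref{idle} give $\Psi(z,H)\le\theta H+CN^{-1/2}+CN/b+o(1)$. Hence $z$ is $\eta$-sufficient for some $b=b(K,\eta)$ and small $\eps_0$.

\smallskip
{\it Step 4: uniform integrability.} Let $u=(1+\eta)z+2\eta$ and $w=R^{-1}(X^\circ-u)$. Then $u\le2b+4$, and
\begin{equation}\label{Ew}
R\,\E w\ge\E(X^\circ-b)^+-\eta(\E X^\circ+4).
\end{equation}
Applying $\pi_r$ and using $\E w\le C_\eta$ gives
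\begin{equation}\label{ui1}
\pi_r\E(X^\circ-b)^+\le c\eta+C_\eta/(r+1).
\end{equation}

It remains to treat the weight $\pi-\pi_r$. By \eqref{Ew}, $\E w^-\le C_\eta+\eta R^{-1}(\E X^\circ+4)$. For $s\in\N$,
\[
X^\circ\le\sum_{l<s}A^lX^\circ=\sum_{l<s}A^lu+w-A^sw\le s(2b+4)+w+A^sw^-.
\]
Since $(\pi-\pi_r)A^s=\sum_{l<r}\pi_{l+s}R$, Lemma \ref{lem1} and \eqref{pir} give, for $b'>0$,
\begin{equation}\label{ui2}
(\pi-\pi_r)\E\big(X^\circ-s(2b+4)-b'\big)^+\le\beta^{-1}C_\eta e^{-\beta b'}+rC_\eta/s+cr\eta.
\end{equation}
First choose $\eta$ and then $r$ so that \eqref{ui1} is at most $\del/2$. With this $r$, choose a smaller $\eta$, and then $s$ and $b'$, so that \eqref{ui2} is at most $\del/2$. The larger of the two thresholds has the required property. \qed

\subsection{Proof of Lemma \ref{lem3} (Merging of the coupled copies)}\label{sec33}

The parameters are chosen in the order $\eta$, $N$, $b$, $r$, $T$, $\eps_0$. Let $H=H(\eta)$, $T\ge4H$ and $T'=T+4H$. In this proof $C$ depends only on $K$ and $\eta$. The letter $\zeta$ denotes nonnegative vectors, which may change from line to line, such that
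\[
\lan\zeta\ran\le C(N)\,T^{-1/2}+o(1),
\]
where $C(N)$ depends only on $K$, $\eta$ and $N$.

\smallskip
{\it Step 1: the flux of discrepancies.} Let $y$ be the reflection term of $Z$. By \eqref{idle},
\begin{equation}\label{Ey}
\E y(t)\le\theta t+o(1),\qquad\E\tilde L(t)=\theta t,\qquad t\le T'.
\end{equation}
The process $D=Z-\tilde X=D(0)+R(y-\tilde L)$ is continuous and of finite variation. Let $V_i(t)$ be the total variation of $y_i-\tilde L_i$ on $[0,t]$. We claim that
\begin{equation}\label{absD}
|D|=|D(0)|-RV-2\Theta,
\end{equation}
where $\Theta$ is nondecreasing and $\Theta(0)=0$. On $\{D_i>0\}$ we have $dy_i=0$, so $d(y_i-\tilde L_i)=-dV_i$ and $d|D_i|\le-dV_i+(A\,dV)_i$. The set $\{D_i<0\}$ is treated symmetrically. On $\{D_i=0\}$ both $dD_i$ and $d|D_i|$ vanish, and the former gives $dV_i\le(A\,dV)_i$. This proves \eqref{absD}.

Define
\[
v=\frac{\E V(T')}{2T'}.
\]
By \eqref{Ey}, $0\le v\le3K/2$ for small $\eps_0$. Take expectations in \eqref{absD} at time $T'$, and use $\pi R\ge0$ and Lemma \ref{lem2}. This gives $\lan\E|D(T')|+2\E\Theta(T')\ran\le c$. Using \eqref{absD} again, $\lan|Rv|\ran\le c/T$. Consequently, for $l\ge0$,
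\begin{equation}\label{harm}
\lan|v-A^lv|\ran\le\frac{cl}T,\qquad
\sum_{i,j}\pi_i(A^l)_{ij}(v_i-v_j)^2\le2\lan v(v-A^lv)\ran\le\frac{cl}T.
\end{equation}

\smallskip
{\it Step 2: the maximum and the minimum.} Let $Z^\uparrow=Z\vee\tilde X$ and $Z^\downarrow=Z\w\tilde X$. The processes
\[
y^\uparrow=(y+\tilde L-V)/2,\qquad y^\downarrow=(y+\tilde L+V)/2
\]
are nondecreasing, and by \eqref{absD},
\begin{align*}
Z^\uparrow&=Z^\uparrow(0)+R(W-\theta\iota+y^\uparrow)-\Theta,\\
Z^\downarrow&=Z^\downarrow(0)+R(W-\theta\iota+y^\downarrow)+\Theta.
\end{align*}
For $*\in\{\uparrow,\downarrow\}$, define deterministic vectors
\[
z^*=2\eta+\frac1T\int_0^T\E Z^*(t)\,dt,\qquad z=\frac{z^\uparrow+z^\downarrow}2.
\]

Fix $t\le T$, and consider the input $x=Z^*(t)+2\eta+R(W(t+\cdot)-W(t)-\theta\iota)$. Since $Z^*\ge0$, Lemma \ref{lem-sk}(i) shows that the increment of $y^*$ after $t$ dominates $\Gamma(x+\Theta(t+\cdot)-\Theta(t))$. By Lemmas \ref{lem-sk}(ii) and \ref{lem-loc}, for $s\le4H$,
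\begin{align*}
\E\Psi(Z^*(t)+2\eta,s)&\le\E[y^*(t+s)-y^*(t)]\\
&\quad+\sum_{l<N}A^l\E[\Theta(t+s)-\Theta(t)]+CN^{-1/2}.
\end{align*}
Average over $t\in[0,T]$. Use the convexity of $\Psi$, the bounds \eqref{Ey}, and the fact that $\int_0^T(f(t+s)-f(t))\,dt\le sf(T')$ for nondecreasing $f\ge0$. For all $s\le4H$ this gives
\begin{equation}\label{pm}
\begin{split}
\Psi(z^\uparrow,s)&\le(\theta-v)s+CN^{-1/2}+\zeta,\\
\Psi(z^\downarrow,s)&\le(\theta+v)s+CN^{-1/2}+\zeta.
\end{split}
\end{equation}

\smallskip
{\it Step 3: dilation of time.} Let $a_i=v_i/(3K)\le1/2$ and $\tau_i=1+a_i^2$. Fix $i$, and write $a=a_i$ and $\tau=\tau_i$. Set $s_\uparrow=(1+a)\tau\sqrt H$ and $s_\downarrow=(1-a)\tau\sqrt H$, whose squares are at most $4H$. Consider the inputs
\[
x^*=z^*+R(s_*W-s_*^2\theta\iota).
\]
By Brownian scaling, $\E\Gamma(x^*)(1)=\Psi(z^*,s_*^2)$. Moreover,
\[
\frac{x^\uparrow+x^\downarrow}{2\tau}=\frac z\tau+R(\sqrt H\,W-\tau^2H\theta\iota).
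\]
Apply Lemma \ref{lem-sk}(iii) to this path, with $f=(\tau^2-1)H\theta\iota$ and $F=(\tau^2-1)HK\iota$. Then use the convexity and homogeneity of $\Gamma$, followed by \eqref{pm}. We obtain
\begin{align*}
\Psi_i(z/\tau,H)
&\le\frac{\Psi_i(z^\uparrow,s_\uparrow^2)+\Psi_i(z^\downarrow,s_\downarrow^2)}{2\tau}+(\tau^2-1)(K-\theta_i)H\\
&\le\big[\theta_i+K(\tau^2-1)-2a\tau v_i\big]H+CN^{-1/2}+\zeta_i.
\end{align*}
Since $\tau^2-1\le2a^2\tau$ and $Ka\le v_i$,
\begin{equation}\label{dil}
\Psi_i(z/\tau_i,H)\le\theta_iH+CN^{-1/2}+\zeta_i\qquad\text{for every $i$.}
\end{equation}

\smallskip
{\it Step 4: a smaller sufficient vector.} The factor in \eqref{dil} depends on $i$, but by \eqref{harm} it varies slowly. Let $\gam_i=1-1/\tau_i$. This is an increasing, $1$-Lipschitz function of $v_i$, and $\gam_i\le v_i\w\frac15$. Put
\[
z'=z-\gam\,(z\w1).
\]
Both $z'$ and $z/\tau_i$ are at least $\eta$, and $z'_j\ge z_j/\tau_i-|v_i-v_j|$ for all $i$ and $j$. By Lemmas \ref{lem-sk}(ii) and \ref{lem-loc},
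\[
\Psi_i(z',H)\le\Psi_i(z/\tau_i,H)+CN^{-1/2}+\sum_{l<N}\sum_j(A^l)_{ij}|v_i-v_j|.
\]
The last term can be absorbed into $\zeta_i$, by \eqref{harm} and the Cauchy--Schwarz inequality. Hence
\[
\Psi(z',H)\le\theta H+CN^{-1/2}+\zeta.
\]
Fix $N$ so that $CN^{-1/2}\le\eta H/(16K)$, and let $\calB=\{i:\zeta_i>\eta H/(16K)\}$. By \eqref{big}, there is $b=b(K,\eta)$ such that adding $b$ to the coordinates in $\calB$ makes $\Psi_i\le\eta H/(8K)$ for $i\in\calB$. The other coordinates of $\Psi$ do not increase. Thus $z'+b1_\calB$ is $\eta$-sufficient, and $\lan1_\calB\ran\le C(N)T^{-1/2}+o(1)$.

\smallskip
{\it Step 5: minimality.} Let $\bar x=(\E\hat X(0)+\E\tilde X(0))/2$. We have
\[
\E Z(t)=\E\hat X(0)+\eta+R(\E y(t)-\theta t).
\]
So \eqref{pir} and \eqref{Ey} give $\pi_rz\le\pi_r\bar x+3\eta$ for all $r$, when $\eps_0$ is small. In particular, $\lan z\ran\le c$. On the other hand, apply \eqref{min} to $z'+b1_\calB$, for both choices of $X^\circ$. This gives
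\[
\pi_r\bar x\le\pi_rz-\pi_r[\gam(z\w1)]+2b\lan1_\calB\ran+c\eta+\frac{C_\eta}{r+1}.
\]
Also, $(\pi-\pi_r)[\gam(z\w1)]\le(\pi-\pi_r)v\le cr/T$ by \eqref{harm}. Combine the three inequalities. Taking $r$ large, then $T$ large, and then $\eps_0$ small, we obtain
\begin{equation}\label{key}
\lan\gam(z\w1)\ran\le c\eta.
\end{equation}

\smallskip
{\it Step 6: a small flux forces merging.} By \eqref{sig}, $\Sigma$ dominates ${\rm diag}(c_{s,j}^2/\la_j)$ as a quadratic form. Moreover, $R_{ii}=1-P_{ii}\ge1/G_{ii}\ge1/K$. So for small $\eps_0$ the variance of $(RW)_i(1)$ is bounded away from $0$. Hence there is $p_\del>0$, depending only on $K$ and $\del$, such that
\[
\PP\big((R(W(1)-\theta))_i<-1/\del\big)\ge p_\del.
\]

Suppose that $Z_i^\uparrow(t)\le1/\del$, and that $(R(W-\theta\iota))_i$ decreases by more than $1/\del$ from time $t$ to time $t+1$. Reflection at the other coordinates can only lower coordinate $i$, so each of $Z_i$ and $\tilde X_i$ visits $0$ during $[t,t+1]$. The continuous process $D_i$ then has a zero in this interval, and therefore
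\[
|D_i(t)|\le\big((I+A)(V(t+1)-V(t))\big)_i.
\]
The Brownian increment is independent of the past. Averaging over $t$, we get
\[
\frac{p_\del}T\int_0^T\E\big[|D_i(t)|1_{\{Z_i^\uparrow(t)\le1/\del\}}\big]dt\le4(v+Av)_i\le8v_i+4|Rv|_i.
\]
Let $d=T^{-1}\int_0^T\E[|D(t)|\w1]\,dt$. By Markov's inequality and $|D|\le Z^\uparrow$,
\[
d_i\le2\del z_i+p_\del^{-1}(8v_i+4|Rv|_i),\qquad d_i\le2(z_i\w1).
\]
Use the first bound when $v_i\le\del p_\del$. In the opposite case use the second, noting that then $\gam_i\ge\gam_\del$ for a constant $\gam_\del>0$ that depends only on $K$ and $\del$. By \eqref{key},
\[
\lan d\ran\le c\del+\frac c{p_\del T}+\frac{c\eta}{\gam_\del}.
\]
Choose $\eta<\del\gam_\del$ at the outset, and require also that $T\ge1/(\del p_\del)$. Then $\lan d\ran\le c\del$. As $\del$ is arbitrary, the lemma follows. \qed

\subsection{Proof of Theorem \ref{th1}}\label{sec34}

We may assume that $\del<1$. Take $b\ge1$ from Lemma \ref{lem2}, and take $\eta$ and $T$ from Lemma \ref{lem3} applied with $\del/b$. Let $\hat Z$ be the reflected process driven by the noise of the stationary network, but started higher:
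\[
\hat Z=x+\eta+R\Gamma(x+\eta),\qquad x=\hat X(0)+R(\hat W-\theta\iota).
\]
By Lemma \ref{lem-sk}(iv), $\hat Z\ge\hat X$. Since $\Gamma(x+\eta)\le\Gamma(x)$ and $\pi R\ge0$,
\begin{equation}\label{shift}
\lan\hat Z(t)-\hat X(t)\ran\le\eta\le\del.
\end{equation}

Let $|\calI|\le k$, and let $f$ be $1$-Lipschitz on $\R^\calI$ for the $\ell^1$ norm, with $f(0)=0$. The function $g(\cdot)=f(\cdot\w b)$ is bounded by $kb$ on $\R_+^\calI$. Given the initial state, $\hat Z_i(t)$ is an affine function of $U_i[\hat W](t)$, and $Z_i(t)$ is the same function of $U_i[W](t)$. By \eqref{fill} and Lemma \ref{lem-inv},
\[
|\E g(\hat Z_\calI(t))-\E g(Z_\calI(t))|\le\epsilon,
\]
where $\epsilon=o(1)$ does not depend on $t\le T$, $\calI$ or $f$. Furthermore,
\[
|g(Z_\calI(t))-g(\tilde X_\calI(t))|\le b\sum_{i\in\calI}\big(|Z_i(t)-\tilde X_i(t)|\w1\big).
\]
Pass from $\hat X(t)$ to $\hat Z(t)$, then to $Z(t)$, and then to $\tilde X(t)$. Using stationarity and averaging over $t$, we find that $|\E f(\hat X_\calI(0))-\E f(\tilde X_\calI(0))|\le\sum_{i\in\calI}\Delta_i$, where
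\begin{align*}
\Delta&=\E(\hat X(0)-b)^++\E(\tilde X(0)-b)^++\epsilon\\
&\quad+\frac1T\int_0^T\E\big[\hat Z(t)-\hat X(t)+b\big(|Z(t)-\tilde X(t)|\w1\big)\big]dt.
\end{align*}
By Kantorovich duality, this is \eqref{main1}. By Lemmas \ref{lem2} and \ref{lem3} and \eqref{shift}, $\pi\Delta\le5\del$ for small $\eps_0$, simultaneously for all $\pi\in\calP_A$.

Each row of $R^{-1}$, normalized to have mass $1$, belongs to $\calP_A$. This gives \eqref{main2}, after replacing $\del$ by $\del/5$. The vector $\la^\top/\sum_i\la_i$ also belongs to $\calP_A$, and the ratios $\la_i/\la_j$ are at most $2K^2$. This gives the bound on $n^{-1}\sum_i\Delta_i$. The last assertion of the theorem is covered by our standing convention on the covariance of $W$. \qed

\subsection{Proof of Corollary \ref{cor}}

We use the skew-symmetry criterion of \cite{hw}. Suppose that the covariance of $W$ equals
\[
\tfrac12\big(R^{-1}\mathsf D+\mathsf D(R^{-1})^\top\big)
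\]
for a positive diagonal matrix $\mathsf D$. Then the stationary $\tilde X_i(0)$ are independent and exponential, with means $\mathsf D_{ii}/(2\theta_i)$. Now $(1-\rho_i)X_i(0)=\rho_i\theta_i\la_i\hat X_i(0)$, the factor $\rho_i\theta_i\la_i$ is at most $K^2$, and $\rho_i=1-O(\eps)$. It therefore suffices to verify the criterion with $\mathsf D=2m\La^{-1}$.

In case (a), $\Xi=(I-P^\top)\La+\La(I-P)$, which is the required identity. In case (b), all $\la_i$ equal $\la_1$, and
\[
\la_1\Sigma=m(I+\one\one^\top)=m\big(R^{-1}+(R^{-1})^\top\big).
\]
In case (c), let $q=1-p$. Then \eqref{sig} gives
\[
\la_1\Sigma=2mI+\frac{2p}{nq}\one\one^\top,\qquad\text{while}\qquad R^{-1}=I+\frac p{nq}\one\one^\top.
\]
Thus $\Sigma$ differs entrywise by at most $c/(nq)$ from the positive definite matrix $2m\la_1^{-1}R^{-1}$, which satisfies the criterion. The last assertion of Theorem \ref{th1} applies. \qed

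\end{document}
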